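\documentclass[aps,tightlines]{revtex4}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\ket}[1]{\left\vert #1\right\rangle}
\newcommand{\bra}[1]{\left\langle #1\right\vert}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Partial $K$-way Negativities as Tangles: All Classes of $N$ Qubit States with a Monogamy Equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sharma and Sharma [arXiv:0903.1363] split the squared negativity of a qubit into partial $K$-way negativities for the nine normal forms of four qubit states, and proposed these as monotones for bipartite, tripartite and four-partite entanglement. We determine, for any number of qubits, when such a splitting into tangles exists. Call a pure state \emph{anchored} at qubit $A$ if every two qubit marginal containing $A$ has a product vector in its kernel. For anchored states we evaluate the convex roof tangles of all marginals containing $A$. They equal the partial negativities in an adapted basis, and so obey an exact monogamy equality. Conversely, if a genuinely multipartite entangled state is not anchored, no choice of $SL$ invariant tangles gives a monogamy equality throughout its SLOCC class. We find the anchored members of the nine families. We also show that the four qubit residue left after subtracting the two and three qubit tangles can increase under deterministic LOCC.
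\end{abstract}

\maketitle

How the entanglement of one qubit is shared among the other parts of a composite system is fully understood for three qubits. There the squared negativity of qubit $A$ is the sum of two squared concurrences and the three-tangle \cite{coff00}. For more qubits the pairwise terms give only an inequality \cite{osbo06}, and one would like to account for the deficit by tripartite and higher terms. Sharma and Sharma introduced partial $K$-way negativities, which reproduce the three qubit equality on canonical states \cite{shar07}. In ref.~\cite{shar09} they calculated them for the nine families of four qubit states \cite{vers02}, and argued that they are entanglement monotones. Eltschka, Osterloh and Siewert \cite{elts09} showed that an equality with convex roof three-tangles and polynomial four-tangles cannot hold for all four qubit states. They also found states for which it does hold, namely their telescope states and some further examples. Regula et al.\ \cite{regu14} conjectured strong monogamy inequalities, whose sharpest form fails for four qubits \cite{regu16}. Dong et al.\ \cite{dong26} proved weighted versions. For arbitrary $N$, the equality is known on the W class \cite{kim14} and on the GHZ class \cite{alle17} of stochastic local operations and classical communication (SLOCC).

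In this article we find all genuinely multipartite entangled SLOCC classes of $N$ qubits on which a monogamy equality holds. The criterion involves only two qubit marginals: the third Wootters eigenvalue $\lambda_3$ must vanish for every pair containing $A$. When it does, each tangle is a partial negativity, given by a single $2\times2$ determinant. These states include the W and GHZ classes, and for $N\geq5$ infinitely many other classes. When it does not, the equality fails somewhere in the class, however the tangles are chosen and however they are extended to mixed states.

Partial negativities are written in closed form in section I, and tangles are defined in section II. The classification is stated in section III. Section IV treats states with $\lambda_3=0$, and section V those with $\lambda_3\neq0$. The nine families are examined in section VI. Section VII concerns four qubit terms that are only required to be monotones, and section VIII contains the conclusions.

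\section{Partial $K$-way negativities of an $N$ qubit state}

Consider a qubit $A$ and $n=N-1$ further qubits, which we call its partners. A product basis vector of the partners is labelled by the set $x\subseteq\{1,\dots,n\}$ of partners in state $\ket1$. Thus
\begin{equation}
\psi=\sum_x a_x\otimes\ket x,\qquad a_x\in\mathbb C^2 .
\end{equation}
Write $a\wedge b=\det[a,b]$, and $x\triangle y$ for the symmetric difference. The numbers $a_x\wedge a_y$ are the negativity font determinants of ref.~\cite{shar11}. By the Cauchy--Binet formula, the squared global negativity is
\begin{equation}
\tau_A\equiv(N_G^A)^2=4\det\rho_A=\sum_{S\neq\emptyset}\mathcal N_S,\qquad
\mathcal N_S=4\sum_{\{x,y\}:\,x\triangle y=S}|a_x\wedge a_y|^2 .
\label{split}
\end{equation}
For unnormalized vectors, $\tau_A$ means $4\det\rho_A$. We call $\mathcal N_S$ the partial $K$-way negativity of the group $AS$, where $K=|S|+1$. It is unchanged by unitaries on $A$.

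Let us relate $\mathcal N_S$ to selective transposition. Let $\rho_S^{T}$ be obtained from $\rho=\psi\psi^\dagger$ by transposing the blocks $a_xa_y^\dagger$ with $x\triangle y=S$. Let $\Psi$ be the eigenvector of the full partial transpose with negative eigenvalue. Ref.~\cite{shar09} uses $E_S=-2\bra\Psi\rho_S^T\ket\Psi$ and $E_0=-2\bra\Psi\rho\ket\Psi$.

Suppose that $N_G^A>0$ and that each $a_x$ is a complex multiple of a real vector. The blocks with $x=y$, which ref.~\cite{shar09} also transposes when $K=2$, are then symmetric and play no role. With $J=i\sigma_y$, the Schmidt decomposition gives $\Psi=\sum_x\Psi_x\otimes\ket x$, where $\Psi_x=J\rho_A^{-1/2}a_x/\sqrt2$. Moreover,
\[
(a_xa_y^\dagger)^T-a_xa_y^\dagger=-(a_x\wedge\bar a_y)J,\qquad
\Psi_x^\dagger J\Psi_y=\frac{\bar a_x\wedge a_y}{N_G^A}.
\]
Since $|a_x\wedge\bar a_y|=|a_x\wedge a_y|$ here, summing over $x\triangle y=S$ gives
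\begin{equation}
N_G^A\,(E_S-E_0)=\mathcal N_S .
\label{link}
\end{equation}

The partial negativities depend on the bases of the partners, even within one normal form. Take the family $G_{abcd}$ with $(a,b,c,d)=(1,0,0,1)/\sqrt2$ and with $(1,1,0,0)/\sqrt2$. These are the GHZ state and its Hadamard transform, yet $\mathcal N_{BCD}$ equals $1$ for the first and $1/4$ for the second. The monotonicity asserted in ref.~\cite{shar09} therefore needs a restriction on the state and on the basis.

\section{Tangles and the monogamy equality}

A \emph{system of tangles} assigns to each nonempty set $S$ of partners a function $t_S\geq0$ on the positive operators of the qubits $AS$, such that:
\begin{enumerate}
\item[(T1)] $t_S(g\rho g^\dagger)=|\det g|\,t_S(\rho)$ for every invertible $g$ acting on one of these qubits;
\item[(T2)] $t_S(\rho+\sigma)\leq t_S(\rho)+t_S(\sigma)$;
\item[(T3)] on pure states $t_S$ is continuous, and it equals $1$ on the GHZ state (the Bell state if $|S|=1$).
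\end{enumerate}
We write $t_S(\phi)$ for $t_S(\phi\phi^\dagger)$. These conditions make $t_S$ homogeneous of degree one, convex, and bounded by a constant times $\tr\rho$. By (T1), $t_S$ vanishes on vectors in which one qubit factors out. Local Kraus operators satisfy $\sum_i|\det g_i|\leq1$, so $t_S$ is an entanglement monotone for the parties $AS$ \cite{vers03}.

On pure states, $t_S$ is the concurrence $C$ if $|S|=1$. It is the square root of the three-tangle $\tau_3$ if $|S|=2$. Both facts hold because the class of the GHZ state is dense in these cases. In particular, (T2) gives $t_{\{j\}}\leq C$ on mixed states.

We speak of a \emph{convex roof system} if $t_S(\rho)=\inf\sum_it_S(\phi_i)$, the infimum being over all decompositions $\rho=\sum_i\phi_i\phi_i^\dagger$. Such systems exist. For even $K$ take $t_S(\phi)=|\phi^T\sigma_y^{\otimes K}\phi|$ \cite{wong01}. For odd $K$ take $2|\det(\phi_a^T\sigma_y^{\otimes(K-1)}\phi_b)_{a,b}|^{1/2}$, where $\phi_a=\bra a_A\phi$.

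The \emph{monogamy equality} is
\begin{equation}
\tau_A=\sum_{S\neq\emptyset}t_S(\rho_{AS})^2 .
\label{mono}
\end{equation}
Both sides have degree four in the amplitudes, so normalization is immaterial. For three qubits and convex roofs it is the equality of ref.~\cite{coff00}.

On $\mathbb C^2\otimes\mathbb C^2$ we use the symmetric bilinear form with $(X,X)=2\det X$. Its isotropic vectors are the product vectors, and
\[
(f\otimes g,f'\otimes g')=(f\wedge f')(g\wedge g').
\]
Let $\rho=\sum_iY_iY_i^\dagger$, and let $\lambda_1\geq\dots\geq\lambda_4$ be the four largest singular values of the matrix $(Y_i,Y_{i'})$, padded with zeros if necessary. Wootters' formula \cite{woot98} reads
\begin{equation}
C(\rho)=\max\{0,\lambda_1-\lambda_2-\lambda_3-\lambda_4\}.
\label{woot}
\end{equation}
The three-tangle of $Y_0\otimes\ket0+Y_1\otimes\ket1$ is \cite{coff00}
\begin{equation}
\tau_3=4\left|(Y_0,Y_0)(Y_1,Y_1)-(Y_0,Y_1)^2\right| .
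\label{tau3}
\end{equation}

\section{When do partial negativities measure $K$-partite entanglement?}

We call $\psi$ \emph{anchored at $A$} if, for every partner $j$, the kernel of $\rho_{Aj}$ contains a nonzero product vector $f_j\otimes e_j$. An \emph{adapted basis} is an orthonormal product basis in which $\ket1_j\propto e_j$ for each $j$. Being anchored is a property of the SLOCC class, by which we mean the orbit under invertible operators on the individual qubits.

Let $V_j$ be the range of $\rho_{Aj}$. The condition on $j$ says that $V_j\subseteq X^\perp$ for an isotropic $X\neq0$, where $\perp$ refers to the bilinear form. This is equivalent to the form having rank at most two on $V_j$. Indeed, the form has rank two on $X^\perp$. Conversely, if $\dim V_j\leq2$, then $V_j^\perp$ contains a nonzero isotropic vector. If $\dim V_j=3$ and the form is degenerate on $V_j$, then $V_j^\perp\subset V_j$ is isotropic. Hence
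\begin{equation}
\psi\text{ is anchored at }A\iff\lambda_3(\rho_{Aj})=0\text{ for all }j .
\label{crit}
\end{equation}

\begin{theorem}
Let $\psi$ be anchored at $A$. In any adapted basis, and for every convex roof system of tangles,
\[
t_S(\rho_{AS})^2=\mathcal N_S\qquad\text{for all }S .
\]
In particular, the monogamy equality (\ref{mono}) holds.
\end{theorem}

\begin{theorem}
Let $\psi$ be an $N$ qubit pure state that is entangled across every bipartition. The following are equivalent.
\begin{enumerate}
\item[(a)] $\psi$ is anchored at $A$.
\item[(b)] Every state in the SLOCC class of $\psi$ has a product basis in which $\mathcal N_S=t_S(\rho_{AS})^2$ for all $S$ and all convex roof systems.
\item[(c)] For some system of tangles, Eq.~(\ref{mono}) holds throughout the SLOCC class of $\psi$.
\end{enumerate}
\end{theorem}

Theorem 1 gives (a)$\Rightarrow$(b), and Eq.~(\ref{split}) gives (b)$\Rightarrow$(c). The implication (c)$\Rightarrow$(a) is proved in section V.

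Every three qubit state is anchored, since its two qubit marginals have rank at most two. This is why the partial negativities succeed for three qubits. For any $N$, a state is anchored if $\bra0_A\psi$ is a multiple of $\ket{0\cdots0}$. This covers the GHZ and W classes. These particular states already fill a linear space of dimension $2^{N-1}+1$, while an SLOCC class has dimension at most $3N+1$. For $N\geq5$ they therefore meet infinitely many classes.

\section{Anchored states: $\lambda_3=0$}

In an adapted basis, $a_x$ is orthogonal to $f_j$ whenever $j\in x$. Sort the partners into groups $I_1,\dots,I_m$ according to the direction of $f_j$. Then $a_x=0$ if $x$ meets two groups, and
\begin{equation}
\psi=a_\emptyset\otimes\ket\emptyset+\sum_{g=1}^m w_g\otimes\sum_{\emptyset\neq x\subseteq I_g}c_x\ket x ,
\label{anch}
\end{equation}
where the vectors $w_g$ are pairwise linearly independent.

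The determinant $a_x\wedge a_y$ vanishes when $x$ and $y$ meet a common group. Thus at most one determinant contributes to each $\mathcal N_S$. We have $\mathcal N_S=4|D_S|^2$, where, up to sign,
\begin{equation}
D_S=\begin{cases}
a_S\wedge a_\emptyset & \text{if $S$ lies in one group},\\
a_{S\cap I_g}\wedge a_{S\cap I_h} & \text{if $S$ meets exactly two groups $I_g$, $I_h$},\\
0 & \text{otherwise}.
\end{cases}
\label{DS}
\end{equation}
To prove Theorem 1 we show that $t_S(\rho_{AS})=2|D_S|$.

\subsection{Tangles of pure states}

Let $\phi$ be a vector of the form (\ref{anch}) on the qubits $AS$. We claim that
\begin{equation}
t_S(\phi)=2|D_S(\phi)| .
\label{pure}
\end{equation}
Let $I_1$ and $I_2$ be the two largest groups within $S$, of sizes $n_1\geq n_2$. If there is only one group, put $I_2=\emptyset$. A unimodular operator on $A$ changes neither side of Eq.~(\ref{pure}). We may therefore assume $w_1\propto\ket0$, and $w_2\propto\ket1$ if $n_2>0$.

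Apply $\mathrm{diag}(\epsilon,\epsilon^{-1})$ to each partner, and $\mathrm{diag}(\epsilon^{n_1-n_2},\epsilon^{n_2-n_1})$ to $A$. This leaves $t_S$ unchanged. The amplitudes of $\ket0\ket x$ and $\ket1\ket x$ acquire the factors
\[
\epsilon^{|S|-2|x|+n_1-n_2}\qquad\text{and}\qquad\epsilon^{|S|-2|x|-n_1+n_2}.
\]
Nonzero amplitudes have $|x|\leq n_1$ in the first case and $|x|\leq n_2$ in the second. Every relevant exponent is therefore at least $|S|-n_1-n_2$.

If $S$ meets three or more groups, the vector tends to zero as $\epsilon\to0$, and so $t_S(\phi)=0$. Otherwise it tends to $\beta\ket0\ket{I_1}+\gamma\ket1\ket{I_2}$, with $|\beta\gamma|=|D_S(\phi)|$. The two terms differ on every qubit. By (T1) and (T3), the tangle of this limit is $2|\beta\gamma|$. This proves Eq.~(\ref{pure}).

\subsection{Tangles of the marginals}

For a set $u$ of partners outside $S$, put $\phi_u=\sum_{x\subseteq S}a_{x\cup u}\otimes\ket x$. Then $\rho_{AS}=\sum_u\phi_u\phi_u^\dagger$. Every decomposition of $\rho_{AS}$ consists of vectors $\phi^{(i)}=\sum_uU_{iu}\phi_u$, with $U$ an isometry \cite{hugh93}. All these vectors have the form (\ref{anch}), with the same $w_g$. If $S$ meets three or more groups, all their tangles vanish and we are done.

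Otherwise write $D_S=a_x\wedge a_y$ as in Eq.~(\ref{DS}). Here $\emptyset\neq x\subseteq I_g$, and $y$ is empty or lies in another group. Define numbers $\alpha_u$ and $\beta_u$ by
\[
a_{x\cup u}=\alpha_uw_g,\qquad\beta_u=w_g\wedge a_{y\cup u}.
\]
Then $D_S(\phi^{(i)})=(U\alpha)_i(U\beta)_i$. We have $\alpha_u=0$ unless $u\subseteq I_g$, and $\beta_u=0$ if $\emptyset\neq u\subseteq I_g$. Hence $\alpha_u\beta_u=0$ for all $u\neq\emptyset$, and
\begin{equation}
\sum_i\left|D_S(\phi^{(i)})\right|\geq\Big|\sum_i\overline{(U\alpha)_i}\,(U\beta)_i\Big|=\Big|\sum_u\bar\alpha_u\beta_u\Big|=|D_S(\psi)| .
\end{equation}
Equality holds when $U$ is the identity. With Eq.~(\ref{pure}), this proves Theorem 1. $\blacksquare$

Only the values (\ref{pure}) entered the evaluation of the roof. The result therefore also applies to the recursive definition of ref.~\cite{regu14} with all exponents equal to one. There, the squared tangle of a pure state is $\tau_A$ minus all lower terms, and its square root is extended by the convex roof. By induction on $|S|$ and Eq.~(\ref{split}), this residue equals $4|D_S|^2$ on every vector of the form (\ref{anch}). Thus the sharpest strong monogamy inequality holds for all anchored states, with every term known in closed form.

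\section{States with $\lambda_3\neq0$}

We now prove (c)$\Rightarrow$(a). Assume that $\psi$ is entangled across every bipartition, and that Eq.~(\ref{mono}) holds throughout its class. We shall show that the form has rank at most two on each $V_j$.

\subsection{Projections onto a pair of qubits}

For $z\in\mathbb C^n$, let $\Phi_j(z)$ be the vector of the qubits $Aj$ obtained by contracting each partner $k\neq j$ with $\bra0+z_k\bra1$. It has degree at most one in each $z_k$, and its values span $V_j$. Put $q_j=(\Phi_j,\Phi_j)$.

The polynomial $q_j$ is not identically zero, a fact of the type used by Popescu and Rohrlich \cite{pope92}. Otherwise the polynomial matrix $\Phi_j$ would have rank one. By Gauss's lemma, $\Phi_j=f(z)\otimes g(z)$ with polynomial vectors $f$ and $g$. Each $z_k$ could occur in only one of them, so $\psi$ would be a product across a cut separating $A$ from $j$.

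Where $q_j\neq0$, define a symmetric matrix, with indices $k,l\neq j$, by
\begin{equation}
G^j_{kl}=(\partial_k\Phi_j,\partial_l\Phi_j)-\frac{(\Phi_j,\partial_k\Phi_j)(\Phi_j,\partial_l\Phi_j)}{q_j}.
\end{equation}
It is a Schur complement. The Gram matrix of $\Phi_j$ and its first derivatives therefore has rank $1+\mathrm{rank}\,G^j$.

\subsection{Strongly filtered states}

Fix $z$ with all $q_j(z)\neq0$. Apply the unimodular operator $\ket0(\bra0+z_k\bra1)+\ket1\bra1$ to each partner $k$, and let $a_x$ denote the components of the result. For $\epsilon>0$, the vector
\[
\phi_\epsilon=\sum_x\epsilon^{|x|}a_x\otimes\ket x
\]
lies in the class of $\psi$. We expand Eq.~(\ref{mono}) for $\phi_\epsilon$ in powers of $\epsilon$. First,
\begin{equation}
\tau_A=4\epsilon^2\sum_j|a_\emptyset\wedge a_j|^2+4\epsilon^4\sum_{j<k}\left(|a_\emptyset\wedge a_{jk}|^2+|a_j\wedge a_k|^2\right)+O(\epsilon^6).
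\label{exp1}
\end{equation}

Fix $j$. For $x\not\ni j$ put $Y_x=a_x\otimes\ket0+a_{x\cup j}\otimes\ket1$. Up to a unimodular operator on $j$, which preserves the form, $Y_\emptyset=\Phi_j(z)$ and $Y_k=\partial_k\Phi_j(z)$. Explicitly,
\begin{equation}
q_j=2\,a_\emptyset\wedge a_j,\qquad(Y_\emptyset,Y_k)=a_\emptyset\wedge a_{jk}+a_k\wedge a_j .
\label{YY}
\end{equation}
By (T1) for the concurrence, $C(\rho_{Aj})$ is $\epsilon$ times the concurrence of $\sum_x\epsilon^{2|x|}Y_xY_x^\dagger$. The $\lambda_i$ of this operator are the singular values of $\Gamma_{xy}=\epsilon^{|x|+|y|}(Y_x,Y_y)$. Hence
\[
\sum_i\lambda_i^2=|q_j|^2+2\epsilon^2\sum_{k\neq j}|(Y_\emptyset,Y_k)|^2+O(\epsilon^4).
\]
Eliminating the first row and column gives $\Gamma=L^T(q_j\oplus\Gamma')L$, where $L=1+O(\epsilon)$ and $\Gamma'=\epsilon^2(G^j\oplus0)+O(\epsilon^3)$. Multiplication by $L$ changes singular values only by factors $1+O(\epsilon)$. Thus
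\[
\lambda_1=|q_j|+O(\epsilon),\qquad\lambda_2+\lambda_3+\lambda_4=\epsilon^2\|G^j\|_1+O(\epsilon^3),
\]
where $\|\cdot\|_1$ is the trace norm. Eq.~(\ref{woot}) now yields
\begin{equation}
C(\rho_{Aj})^2=\epsilon^2|q_j|^2+2\epsilon^4\sum_{k\neq j}|(Y_\emptyset,Y_k)|^2-2\epsilon^4|q_j|\,\|G^j\|_1+O(\epsilon^5).
\label{exp2}
\end{equation}
Sum over $j$. By Eq.~(\ref{YY}) and the parallelogram law, the first two terms reproduce the two terms of Eq.~(\ref{exp1}). Therefore
\begin{equation}
\tau_A-\sum_jC(\rho_{Aj})^2=2\epsilon^4\sum_j|q_j|\,\|G^j\|_1+O(\epsilon^5).
\label{exp3}
\end{equation}

Before the filters on $j$ and $k$ are applied, $\rho_{Ajk}$ is the projector onto $Y_\emptyset\otimes\ket0+Y_k\otimes\ket1$ plus a positive operator of trace $O(\epsilon^2)$. So (T1), (T2) and Eq.~(\ref{tau3}) give
\[
t_{\{j,k\}}^2\leq4\epsilon^4|q_jG^j_{kk}|+O(\epsilon^6).
\]
For $|S|\geq3$, (T1) and boundedness give $t_S^2=O(\epsilon^6)$. Insert these estimates, Eq.~(\ref{exp3}) and $t_{\{j\}}\leq C$ into Eq.~(\ref{mono}). Each pair $\{j,k\}$ occurs twice in a sum over $j$ and $k\neq j$, so we obtain
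\begin{equation}
\sum_j|q_j|\Big(\|G^j\|_1-\sum_{k\neq j}|G^j_{kk}|\Big)\leq0 .
\end{equation}
Choose a diagonal unitary $U$ with $(UG^j)_{kk}=|G^j_{kk}|$. The bracket is then $\|UG^j\|_1-\tr\,UG^j$. This is nonnegative, and it vanishes only if $UG^j$ is positive semidefinite. All brackets therefore vanish. By continuity they vanish wherever they are defined, and we conclude that
\begin{equation}
\text{wherever }q_j\neq0,\quad UG^j\geq0\ \text{ for some diagonal unitary }U .
\label{psd}
\end{equation}

\subsection{Reduction to cluster-type states}

From now on fix $j$ and omit it as an index. We claim that every $2\times2$ principal minor of $G$ vanishes identically. Suppose instead that the minor for partners $k,l$ does not. Freeze the other coordinates at generic values, and write $s=z_k$, $s'=z_l$. Put
\[
P=qG_{kk},\qquad P'=qG_{ll},\qquad Q=qG_{kl}.
\]
These are polynomials. Up to a constant, $P$ is the discriminant of $q$ as a quadratic in $s$, so it depends only on $s'$. Likewise $P'$ depends only on $s$.

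On the open set where $q$ and the minor are nonzero, Eq.~(\ref{psd}) implies $PP'\neq0$ and $Q^2/(PP')\in[0,1)$. A holomorphic function with real values is constant, so $Q^2=\kappa PP'$ with $\kappa\neq1$. The Schur complement formula then gives
\[
(1-\kappa)P(s')P'(s)=q\,\det\mathrm{Gram}(\Phi,\partial_k\Phi,\partial_l\Phi).
\]
Consequently $q$ is the product of a polynomial in $s$ and a polynomial in $s'$. As binary quadratic forms, both factors have distinct roots, because $P$ and $P'$ are nonzero.

Pass to homogeneous coordinates, and change bases on $k$ and $l$ so that
\[
\Phi=\sum_{a,b}s_as'_bX_{ab},\qquad q\propto s_0s_1s_0's_1' .
\]
Comparing coefficients, all products $(X_{ab},X_{a'b'})$ vanish except possibly $\gamma_1=(X_{00},X_{11})$ and $\gamma_2=(X_{01},X_{10})$. Also $\gamma_1+\gamma_2\neq0$. The Gram matrix of the $X_{ab}$ has rank at least three, so $\gamma_1\gamma_2\neq0$.

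Thus the $X_{ab}$ are nonzero product vectors. Two such vectors are orthogonal exactly when they share a tensor factor. So $X_{00}$ shares one factor with $X_{01}$ and the other with $X_{10}$, and the same is true of $X_{11}$. After exchanging $k$ and $l$ if necessary, $X_{ab}=c_{ab}f_a\otimes g_b$ for bases $\{f_a\}$ and $\{g_b\}$. All $c_{ab}$ are nonzero, and $\gamma_1+\gamma_2\neq0$ means $\det c\neq0$.

The projection of $\psi$ onto the qubits $A,k,j,l$ is therefore SLOCC equivalent to
\begin{equation}
\xi=\sum_a\ket a_A\ket a_k\otimes\chi_a,\qquad\chi_a=\sum_bc_{ab}\ket b_j\otimes h_b .
\label{xi}
\end{equation}
We choose the basis $h_0,h_1$ of qubit $l$ to be nonorthogonal.

\subsection{Cluster-type states violate the equality}

Put $\eta=\sum_a\ket a_A\otimes\chi_a$. Its concurrence between $A$ and $j$ is
\[
C_{Aj}(\eta)=2|\det c|\,|h_0^\dagger h_1|>0 .
\]
For $0\leq r<1$, let $\xi_r$ be the result of applying $\sqrt{1+r\sigma_x}$ to qubit $k$ of $\xi$. Its marginal on $Ajl$ is
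\begin{equation}
\omega_r=(1-r)\,\omega_0+r\,\eta\eta^\dagger,\qquad\omega_0=\sum_a\ket a\bra a\otimes\chi_a\chi_a^\dagger .
\label{omega}
\end{equation}
Since $\tau_A(\xi_r)=4\|\chi_0\|^2\|\chi_1\|^2-4r^2|\chi_0^\dagger\chi_1|^2$, we have
\begin{equation}
\tau_A(\xi_r)-(1-r^2)\,\tau_A(\xi_0)=r^2\,\tau_A(\eta).
\label{diff}
\end{equation}

The vector $\xi_r\otimes\ket{0\cdots0}$ is a limit of vectors in the class of $\psi$. To see this, replace the projection on each frozen partner by a filter $\mathrm{diag}(1,\epsilon)$, as in subsection B. The terms of Eq.~(\ref{mono}) for these vectors are of three kinds.
\begin{itemize}
\item Terms with $k\in S$ are $1-r^2$ times their values at $r=0$, by (T1). Their sum is at most $(1-r^2)\tau_A(\xi_0)+O(\epsilon^2)$, by Eq.~(\ref{mono}) at $r=0$.
\item Other terms containing a frozen partner are $O(\epsilon^2)$.
\item Terms with $S\subseteq\{j,l\}$ exceed their values on $\omega_r$ by at most $O(\epsilon^2)$, by (T2).
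\end{itemize}
Letting $\epsilon\to0$ and using Eq.~(\ref{diff}), we find
\begin{equation}
r^2\tau_A(\eta)\leq t_{\{j\}}(\tr_l\omega_r)^2+t_{\{l\}}(\tr_j\omega_r)^2+t_{\{j,l\}}(\omega_r)^2 .
\label{contra}
\end{equation}

All three tangles vanish at $r=0$, because $\omega_0$ is a mixture of vectors in which $A$ factors out. By convexity, the last two terms sum to at most $r^2[C_{Al}(\eta)^2+\tau_3(\eta)]$.

Each $\chi_a$ has Schmidt rank two, so the partial transpose of $\tr_l\omega_0$ is positive definite. For small $r>0$, the state $\tr_l\omega_r$ is therefore separable \cite{horo96}, and the first term is zero. The three qubit equality for $\eta$ turns Eq.~(\ref{contra}) into $C_{Aj}(\eta)^2\leq0$. This contradiction proves the claim of subsection C.

\subsection{The range of $\rho_{Aj}$}

A positive semidefinite matrix whose $2\times2$ principal minors all vanish has rank at most one. By Eq.~(\ref{psd}), $\mathrm{rank}\,G\leq1$. The form thus has rank at most two on
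\[
W(z)=\mathrm{span}\{\Phi(z),\ \partial_k\Phi(z)\ (k\neq j)\}.
\]
This holds where $q\neq0$, and hence everywhere by continuity.

Let $d$ be the largest dimension of $W(z)$. Then $d\leq3$. The Zariski closure of the set of multiples of the values of $\Phi$ is an irreducible variety of dimension $d$. At a generic point, choose $d-1$ partners whose derivatives form a basis of $W$ together with $\Phi$, and freeze the others. The restricted family still has dimension $d$, so it is dense in that variety. In particular it spans $V_j$.

If $d\leq2$, it follows that $\dim V_j\leq2$. If $d=\dim V_j=3$, then $V_j=W$ at a generic point. In both cases the form has rank at most two on $V_j$.

It remains to exclude $d=3$ with $\dim V_j=4$. In this case the restricted family is $\sum_{a,b}s_as_b'X_{ab}$, where the $X_{ab}$ form a basis. In this basis $\Phi=s\otimes s'$, and $W$ is the kernel of the product covector $s^\perp\otimes s'^\perp$. A nondegenerate form is degenerate on a hyperplane exactly when the defining covector is isotropic for the inverse form. So the inverse form vanishes on all product covectors, and it is a multiple of the determinant form in this basis. The same is then true of the form itself. This gives $q\equiv0$ on the restricted family, contrary to the generic choice of the frozen point.

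Hence $\lambda_3(\rho_{Aj})=0$ for every $j$, and Theorem 2 is proved. $\blacksquare$

\section{The nine families of four qubit states}

We use the normal forms and the qubit order of ref.~\cite{shar09}. In the five families $L_{abc_2},\dots,L_{a_4}$ of Table \ref{tab1}, the coefficient of the additional, nilpotent part is taken to be nonzero. The table lists the anchored members. For all other members that are entangled across every bipartition, Theorem 2 excludes a monogamy equality on the SLOCC class.

\begin{table}[h]
\caption{Members of the nine families that are anchored at qubit $A$.}
\label{tab1}
\begin{tabular}{||l|l||}
\hline\hline
Family & Anchored at $A$ if and only if\\ \hline
$G_{abcd}$ & two of $a,b,c,d$ vanish and the other two agree up to sign (GHZ states)\\
$L_{abc_2}$ & at most one of $a+b$, $a-b$, $c$ is nonzero\\
$L_{a_2b_2}$ & $ab=0$\\
$L_{a_20_{3\oplus1}}$ & always\\
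$L_{ab_3}$ & $a=b=0$\\
$L_{a_4}$ & $a=0$\\
$L_{0_{5\oplus3}}$, $L_{0_{7\oplus1}}$, $L_{0_{3\oplus1}0_{3\oplus1}}$ & always\\ \hline\hline
\end{tabular}
\end{table}

\subsection{Sets of states $G_{abcd}$, $L_{abc_2}$, $L_{a_2b_2}$ and $L_{a_20_{3\oplus1}}$}

These states contain only strings of even parity. Each $V_j$ is thus the sum of a part in $\mathrm{span}\{\ket{00},\ket{11}\}$ and a part in $\mathrm{span}\{\ket{01},\ket{10}\}$. The two parts are orthogonal, so their ranks add.

For $G_{abcd}$ put $(\alpha,\beta,\chi,\delta)=(a+d,a-d,b+c,b-c)/2$. The ranks for the pairs $AB$, $AC$ and $AD$ are the numbers of nonzero entries in
\[
(\alpha\pm\beta,\chi\pm\delta),\qquad(\alpha\pm\chi,\beta\pm\delta),\qquad(\alpha\pm\delta,\beta\pm\chi).
\]
All three are at most two exactly when only one of $\alpha,\beta,\chi,\delta$ is nonzero, or all four agree up to sign. This is the first entry of the table.

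For $L_{abc_2}$, the odd part of the pair $AB$ has rank two if $c\neq0$. The even part must then have rank zero, which forces $a=b=0$. In the same way, the pair $AC$ forces $a+b=c=0$ if $a-b\neq0$. For $L_{a_2b_2}$, the pair $AB$ has rank four if $ab\neq0$. In the remaining cases of these two families, and for $L_{a_20_{3\oplus1}}$, the vector $\bra1_A\psi$ is a multiple of one basis vector. The state is then anchored.

For example, for the state
\[
L_{a_20_{3\oplus1}}=a(\ket{0000}+\ket{1111})+b(\ket{0101}+\ket{0110}+\ket{0011}),
\]
Theorem 1 gives squared concurrences $4|ab|^2$, vanishing three-tangles for triples containing $A$, and a squared four qubit tangle $4|a|^4$. By Eq.~(\ref{link}), the values found in ref.~\cite{shar09} are true tangles here.

\subsection{Sets of states $L_{ab_3}$ and $L_{a_4}$}

An anchored state has singular $\rho_{Aj}$, so the $4\times4$ coefficient matrices of the two-versus-two cuts are singular. For $L_{ab_3}$ the cuts $AB|CD$ and $AC|BD$ have determinants, up to sign,
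\[
a^3b\qquad\text{and}\qquad\tfrac1{16}(a-b)^2\left[4a^2-(a+b)^2\right].
\]
They vanish together only at $a=b=0$. For $L_{a_4}$ the cut $AB|CD$ has determinant $a^4$. At the stated parameter values $\bra1_A\psi\propto\ket{011}$, so both states are anchored.

\subsection{The states $L_{0_{5\oplus3}}$, $L_{0_{7\oplus1}}$ and $L_{0_{3\oplus1}0_{3\oplus1}}$}

In $L_{0_{7\oplus1}}$ we have $\bra0_A\psi\propto\ket{000}$, and in $L_{0_{3\oplus1}0_{3\oplus1}}$ qubit $A$ factors out. The state $L_{0_{5\oplus3}}$ needs three groups. After flipping qubit $B$, it reads
\[
\tfrac12\left[(\ket0+\ket1)\ket{100}+\ket1\ket{010}+\ket0\ket{001}\right],
\]
which has the form (\ref{anch}). Its three squared tripartite tangles equal $1/4$, and all other terms of Eq.~(\ref{mono}) vanish. These two genuinely entangled states account for the examples in the appendix of ref.~\cite{elts09}.

\section{Can the four qubit residue be a monotone?}

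One might give up (T1) for the four qubit term and ask only that it be an entanglement monotone. Bai, Yang and Wang \cite{bai07} observed that $\tau_A-\sum_jC(\rho_{Aj})^2$ can increase on average under local operations and classical communication (LOCC). The states of section V\,D show that subtracting tripartite terms does not cure this. For normalized states consider
\begin{equation}
\Delta=F(\rho_A)-\sum_je(\rho_{Aj})-\sum_{j<k}t_{\{j,k\}}(\rho_{Ajk})^\mu .
\end{equation}

\begin{theorem}
Let $F$ be any function, let $e$ vanish on separable states, and let $\mu\geq2$. Suppose that the tripartite terms obey (T1)--(T3) and, as functions of mixed states, are continuous at the GHZ state. Then a deterministic LOCC transformation between two pure four qubit states strictly increases $\Delta$. Hence no strictly increasing function of $\Delta$ is an entanglement monotone.
\end{theorem}

To prove this, take $0<p<1/2$ and $0\leq r\leq p/(1-p)$, and put
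\begin{equation}
\psi_r=\sqrt{1+r\sigma_x^B}\left(\sqrt{1-p}\,\ket{\mathrm{GHZ}}_{ABC}\ket0_D+\sqrt p\;\sigma_x^C\ket{\mathrm{GHZ}}_{ABC}\ket1_D\right).
\end{equation}
These vectors are normalized and have $\rho_A=\openone/2$. Party $B$ can measure $\psi_0$ with the Kraus operators $\sqrt{(1\pm r\sigma_x)/2}$. The outcomes are $\psi_r$ and $\sigma_z^A\sigma_z^B\psi_r$. So $\psi_0\to\psi_r$ is a deterministic LOCC transformation.

The vector $\psi_0$ is obtained by copying the computational basis of $A$ onto $B$ in
\[
\eta=\frac{\ket{++}_{AC}\otimes d_++\ket{--}_{AC}\otimes d_-}{\sqrt2},\qquad d_\pm=\sqrt{1-p}\ket0\pm\sqrt p\ket1 .
\]
The marginal $\rho_{ACD}$ of $\psi_r$ has the form (\ref{omega}), and $\tau_3(\eta)=4p(1-p)$. It follows that $t_{\{C,D\}}\leq2r\sqrt{p(1-p)}$.

Tracing out $C$ in the basis $\ket\pm$ shows that $\rho_{ABD}$ is separable across $AB|D$. Thus $t_{\{B,D\}}=0$, and $\rho_{AD}$ is separable. The marginal $\rho_{AB}$ is a local filtering of a diagonal state, so it is separable too. Finally, $\rho_{AC}$ is Bell diagonal with largest weight $(1-p)(1+r)/2\leq1/2$, and is also separable.

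Let $\theta$ be the value of $t_{\{B,C\}}$ at $r=0$. By (T1), its value at $r$ is $\theta\sqrt{1-r^2}$. Using $\mu\geq2$, we obtain
\begin{equation}
\Delta(\psi_r)-\Delta(\psi_0)\geq r^2\left[\theta^\mu-4p(1-p)\right].
\label{gain}
\end{equation}
As $p\to0$, the marginal $\rho_{ABC}$ of $\psi_0$ tends to the GHZ state, so $\theta\to1$. The right side is therefore positive for small $p$ and $r>0$. $\blacksquare$

For the convex roof, $\theta=1-2p$. Indeed, let $B_\pm=(\ket{00}\pm\ket{11})/\sqrt2$. The range of $\rho_{ABC}$ consists of the vectors $\alpha B_+\ket++\beta B_-\ket-$, for which $\sqrt{\tau_3}=2|\alpha\beta|$. The triangle inequality gives $\theta\geq1-2p$. Equality is reached by writing $\rho_{ABC}$ as $1-2p$ times the GHZ state plus a part that is separable across $AB|C$. Thus $p=1/10$ and $r=1/9$ suffice both for $\mu=2$ and for the exponent $\mu=3$ of ref.~\cite{regu14}.

\section{Conclusions}

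The genuinely multipartite entangled SLOCC classes of $N$ qubits fall into two kinds with respect to a qubit $A$. In the first, $\lambda_3(\rho_{Aj})=0$ for every partner $j$. The partial $K$-way negativities in an adapted basis are then the squared convex roof tangles, and they give an exact monogamy equality for every state of the class. In the second, no system of tangles gives such an equality throughout the class. This identifies where the interpretation proposed in ref.~\cite{shar09} is correct, and extends it from four qubit normal forms to whole classes of any number of qubits. The results for the W and GHZ classes \cite{kim14,alle17} are special cases. The counterexamples of ref.~\cite{elts09} are supplemented by a necessary and sufficient condition.

Theorem 2 concerns whole classes. Individual states of other classes, such as the telescope states of ref.~\cite{elts09}, can still satisfy the equality. Theorem 3 allows an arbitrary monotone as the four qubit term, but it retains (T1) for the tripartite terms. Whether an equality for all states can be built from continuous tripartite monotones that violate (T1) is not decided here.

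\end{document}
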